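\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\vt}{\vartheta}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Hel}{\mathsf{Hel}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Approximate independence of permutation mixtures\\ with interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
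Han and Niles-Weed showed that a random permutation of fixed parameters is hard to distinguish from an i.i.d.\ sample when each parameter is observed separately through noise. We prove that this remains true when the observations depend on the parameters jointly. For latent variable models on graphs and hypergraphs in which each vertex has bounded influence, the permutation prior and the i.i.d.\ prior give mutually contiguous data, with $\chi^2$ divergence bounded independently of the dimension and of the label space. This covers block models, graphons without any smoothness, and spiked matrices and tensors, at every fixed signal-to-noise ratio. The source of these results is a nonlinear counterpart of Hoeffding's comparison theorem: for every Hamiltonian whose discrete Hessian has bounded absolute row sums, the partition function under sampling without replacement is at most a constant times that under sampling with replacement. No symmetry, convexity or high-temperature condition is needed. The main technical step is a reverse Alexandrov--Fenchel inequality, proved by a weighted switching. We also obtain a constant-factor de Finetti reduction, a transfer of empirical Bayes guarantees to fixed parameters in dependent models, and amplification by shuffling for mechanisms that are not local.
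\end{abstract}

\section{Introduction}
Fix $0<a\le b$ and a symmetric function $f:[0,1]^2\to[a,b]$. Give each of $n\ge 2b$ vertices a hidden label $\vt_i\in[0,1]$, and join each pair $\{i,j\}$ independently with probability $f(\vt_i,\vt_j)/n$. Two ways of choosing the labels lead to two random graphs:
\begin{itemize}
\item Under $\bP_n$, the labels are a uniformly random ordering of the grid $\{1/n,2/n,\dots,1\}$;
\item Under $\bQ_n$, the labels are independent uniform draws from the same grid.
\end{itemize}
If $f$ is a step function, $\bP_n$ is the stochastic block model with prescribed community sizes and $\bQ_n$ is the block model with independent memberships. Can the graph reveal which design was used?

The two priors are very different, since an i.i.d.\ sample misses about $n/e$ grid points. The graph also carries order $n$ bits of information about the labels, and the posterior may be on either side of a phase transition. Nevertheless, our results give
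\begin{equation}\label{eq:example}
\chi^2(\bP_n\|\bQ_n)\le C,\qquad \bQ_n(A)\le C\Big(\bP_n(A)+\frac1n\Big)^{c}\quad\text{for every event }A,
\end{equation}
where $C,c>0$ depend only on $a$ and $b$. Thus the two graphs have exactly the same high-probability properties.

The general setting is as follows. Let $\theta=(\theta_1,\dots,\theta_n)$ be a list of labels from a set $\Theta$, and let $G=\frac1n\sum_{i}\delta_{\theta_i}$. Only finitely many labels are ever involved, so we take $\Theta$ to be finite; no bound below depends on its size. Given a channel $W(\cdot\mid\vt)$ with input $\vt\in\Theta^n$, define
\begin{equation}\label{eq:PQ}
\bP_n=\bE_{\pi\sim\Unif(S_n)}\big[W(\cdot\mid\theta_\pi)\big],\qquad \bQ_n=\bE_{\vt\sim G^{\otimes n}}\big[W(\cdot\mid\vt)\big],
\end{equation}
where $\theta_\pi=(\theta_{\pi(1)},\dots,\theta_{\pi(n)})$. For a product channel $W(\cdot\mid\vt)=\otimes_iP_{\vt_i}$, these are the \emph{permutation mixture} and its i.i.d.\ counterpart of Han and Niles-Weed \cite{HNW24}. Their dimension-free bounds, and the refinements in \cite{LH25,HNW26}, rest on two facts: $\bQ_n$ is a product measure, and the likelihood ratio is a permanent. Both facts fail once a single observation depends on two labels. Our aim is to compare $\bP_n$ and $\bQ_n$ without them. The question is of interest for several reasons.

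\medskip\noindent\textbf{Fixed and random designs.} Exact results on networks and spiked models are usually proved for i.i.d.\ latent variables, while frequentist guarantees concern fixed ones. Robbins's compound decision theory connects the two views for independent observations. Mutual contiguity supplies such a connection for dependent data.

\medskip\noindent\textbf{Sampling with and without replacement.} Hoeffding \cite{Hoe63} proved that sampling without replacement decreases the expectation of every convex function of a sum. For a general nonnegative function the best possible comparison loses a factor $n!^{-1}n^n\approx e^n$. One would like to know for which functions only a constant is lost.

\medskip\noindent\textbf{Comparing two mixtures.} Here both $\bP_n$ and $\bQ_n$ are high-dimensional mixtures, and neither need be close to any product measure. Few tools apply to such pairs, and developing them was one of the stated motivations of \cite{HNW24}.

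\medskip
Our first result is a deterministic inequality. Write $\vt^{i\to x}$ for the vector $\vt$ with its $i$th entry replaced by $x$, and $\nabla_i^xH(\vt)=H(\vt^{i\to x})-H(\vt)$.

\begin{definition}\label{def:smooth}
For $H:\Theta^n\to\bR$ and $i\ne j$, let
\[
b_{ii}=\max_{\vt,x}|\nabla_i^xH(\vt)|,\qquad b_{ij}=\max_{\vt,x,x'}|\nabla_i^x\nabla_j^{x'}H(\vt)|,\qquad B_i=\sum_{j=1}^nb_{ij}.
\]
The function $H$ is \emph{$B$-smooth} if $\max_iB_i\le B$. A channel with positive densities $w(y\mid\vt)$ is \emph{$B$-smooth} if $\log w(y\mid\cdot)$ is $B$-smooth for every $y$.
\end{definition}

Mean-field Hamiltonians and spin systems of bounded degree, with bounded interactions, are $B$-smooth with $B=O(1)$ at every fixed temperature. The constant $B$ is never required to be small.

\begin{thm}\label{thm:pointwise}
There is an absolute constant $C_0$ such that for all $n$, $\Theta$, $\theta$ and $H:\Theta^n\to\bR$,
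\begin{equation}\label{eq:pointwise}
\log\frac{\bE_{\pi}\big[e^{H(\theta_\pi)}\big]}{\bE_{\vt\sim G^{\otimes n}}\big[e^{H(\vt)}\big]}\le\frac1n\sum_{i=1}^n\big(e^{C_0B_i}-1\big).
\end{equation}
The same bound holds if $\sum_i\phi(\vt_i)$ is added to $H$ on the left side only, for any $\phi:\Theta\to\bR$. In particular, every $B$-smooth channel satisfies
\begin{equation}\label{eq:domination}
\bP_n\le\exp\big(e^{C_0B}-1\big)\cdot\bQ_n .
\end{equation}
\end{thm}

The log-likelihood of a dense model is not smooth in this sense. In the spiked Wigner model, for instance, $b_{ij}$ is of order $n^{-1/2}$. Our main statistical theorem therefore asks only that the \emph{squares} of the interactions be summable, and only in expectation.

\begin{definition}\label{def:network}
A \emph{network model of order $r$} consists of observations $Y_1,\dots,Y_M$ that are independent given $\vt$, where $Y_\ell$ has a positive density $w_\ell(\cdot\mid\vt_{I_\ell})$ for a set $I_\ell\subseteq[n]$ with $|I_\ell|\le r$. Let $\lambda=C_2r^2$, where $C_2$ is an absolute constant fixed in Section~\ref{sec:network}. Define:
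\begin{enumerate}
\item The \emph{oscillation} $\Delta_\ell(y)=\max_{a,a'}\log\big(w_\ell(y\mid a)/w_\ell(y\mid a')\big)$;
\item The \emph{strength} $d_\ell=\max_a\bE_{Y\sim w_\ell(\cdot\mid a)}\big[\Delta_\ell(Y)^2e^{\lambda\Delta_\ell(Y)}\big]$;
\item The \emph{influence} $D_i=\sum_{\ell:\,i\in I_\ell}d_\ell$ of vertex $i$, and the average influence $\overline D=\frac1n\sum_iD_i$.
\end{enumerate}
\end{definition}

The influence $D_i$ is a signal-to-noise ratio for estimating $\vt_i$ when all other labels are known. The sets $I_\ell$ and the densities $w_\ell$ are otherwise arbitrary.

\begin{thm}\label{thm:main}
Consider a network model of order $r$ with $\max_iD_i\le D$. There are $C,c>0$, depending only on $r$ and $D$, such that for every $\theta\in\Theta^n$:
\begin{enumerate}
\item $\chi^2(\bP_n\|\bQ_n)\le C\big(\overline D+\frac1n\big)^2$;
\item $\bQ_n(A)\le C\big(\bP_n(A)+\frac1n\big)^c$ for every event $A$.
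\end{enumerate}
In particular, $\bP_n$ and $\bQ_n$ are mutually contiguous whenever $r$ and $D$ stay bounded.
\end{thm}

Section~\ref{sec:discussion} shows that the quadratic dependence on $\overline D$ is optimal, and that contiguity can fail as soon as $D\to\infty$, however slowly. The theorem applies to the following families, the first of which gives \eqref{eq:example}.

\begin{corollary}\label{cor:families}
Fix $r\ge1$ and $L\ge2$. In each model below, the conclusions of Theorem~\ref{thm:main} hold with constants depending only on $r$ and $L$.
\begin{enumerate}
\item Random graphs and hypergraphs of any density: $Y_I\sim\Bern(f_I(\vt_I))$ for each $r$-subset $I$ of $[n]$, where the $f_I$ take values in $[p_-,p_+]$ and
\[
0<p_+\le\min\{Lp_-,\,1-1/L\},\qquad n^{r-1}(p_+-p_-)^2\le Lp_-.
\]
\item Spiked matrices and tensors: $Y_I=n^{-(r-1)/2}f_I(\vt_I)+Z_I$ for each $r$-subset $I$, where $|f_I|\le L$ and the $Z_I$ are independent standard normal.
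\item Factor graphs in which each label enters at most $L$ observations, each observation involves at most $r$ labels, and all likelihood ratios of a single observation are at most $L$.
\end{enumerate}
\end{corollary}

Two further results of \cite{HNW24} also extend to the interacting setting.

\paragraph{Finite de Finetti theorems with interactions.} An exchangeable prior on $\Theta^n$ is a mixture of permutation priors. Replacing each of them by its i.i.d.\ counterpart gives a mixture of product priors.

\begin{corollary}\label{cor:definetti}
Let $\bP$ be the law of the data under an exchangeable prior, and $\bQ$ its law under the corresponding mixture of product priors. For a $B$-smooth channel, $\bP\le\exp(e^{C_0B}-1)\,\bQ$. For a network model of order $r$ with $\max_iD_i\le D$ whose observations involve only $k\ge1$ of the $n$ labels,
\[
\chi^2(\bP\|\bQ)\le C(r,D)\cdot\frac{k^2}{n^2}.
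\]
\end{corollary}

The first statement is a de Finetti reduction in the sense of \cite{CKR09}. The usual prefactor, a power of $n$ whose exponent grows with $|\Theta|$, is replaced by a constant.

\paragraph{Neighboring permutation mixtures.} Let $\theta'\in\Theta^n$ differ from $\theta$ in one entry, and let $\bP_n'$ be the permutation mixture built from $\theta'$.

\begin{thm}\label{thm:neighbors}
For a $B$-smooth channel, $\chi^2(\bP_n'\|\bP_n)\le(e^{CB}-1)/n$ with an absolute constant $C$. For a network model of order $r$ with $\max_iD_i\le D$,
\[
\Hel^2(\bP_n,\bP_n')\le\frac{C(r,D)}{n}\Big(\overline D+\frac1n\Big).
\]
\end{thm}

\subsection{Notation}
Logarithms are natural, $[n]=\{1,\dots,n\}$, and $S_n$ is the symmetric group. For probability measures with densities $p,q$ we write $\chi^2(P\|Q)=\int(p-q)^2/q$ and $\Hel^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. Two sequences of measures are mutually contiguous if they have the same sequences of events with probability tending to zero. We write $\|X\|_t=(\bE|X|^t)^{1/t}$, and $\nu W$ for the output law of the channel $W$ under the prior $\nu$. A function of a label is extended linearly to measures on $\Theta$, so that $h(\mu)=\sum_x\mu(x)h(x)$. The constants $C,c$ may change from line to line, while $C_0,C_1,C_2$ are fixed.

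\subsection{Proof techniques}
Fix $n-2$ labels, leave two more labels $x,x'$ free, and let $U(x,x')$ be the average of $e^H$ over all orderings of these $n$ labels. When $H$ is additive, $U$ is a permanent with two free columns. The Alexandrov--Fenchel inequality, on which Egorychev's proof of the van der Waerden conjecture \cite{Ego81} rests, then gives $U(x,x')^2\ge U(x,x)U(x',x')$. With interactions this inequality is false in general. We show that its \emph{reverse} is almost true for every $B$-smooth $H$:
\begin{equation}\label{eq:intro-AF}
U(x,x')^2\le\big(1+O_B(1/n)\big)\,U(x,x)\,U(x',x').
\end{equation}
Indeed, up to a factor $1+O_B(1/n)$, the kernel $U$ is a positive mixture of kernels $\Lambda(x)\Lambda(x')$. This representation comes from a switching argument. It uses no decay of correlations, which is why phase transitions cause no difficulty.

We then pass from the i.i.d.\ prior to the permutation prior in $n$ steps, each of which conditions one more label to appear exactly once. By \eqref{eq:intro-AF}, the partition function is almost log-convex in the multiplicity of that label. This multiplicity has mean one, so by Jensen's inequality each step costs a factor $1+O_B(1/n)$. Theorem~\ref{thm:pointwise} follows.

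Theorem~\ref{thm:main} needs two more ideas. We first replace each weak observation by a rare observation of constant strength, in a way that can only increase $\chi^2$ divergences. We then bound the effect of each of the $n$ steps by the square of a nearly sub-Gaussian score. As a result an event of probability $\alpha$ changes by about $n^{-1}\alpha\log(1/\alpha)$ per step, which is too slow for its probability to vanish in $n$ steps.

\subsection{Related work}
For product channels, bounds that do not grow with $n$ were obtained in special cases by Ding \cite{Din22} and by Tang and Polyanskiy \cite{TP23}, and in general by Han and Niles-Weed \cite{HNW24}. Liang and Han \cite{LH25} found the right dependence on the family of distributions in many examples, and \cite{HNW26} sharpened the underlying symmetric polynomial inequalities. These papers bound $\chi^2(\bP_n\|\bQ_n)$, which gives contiguity in one direction. For additive $H$, Theorem~\ref{thm:pointwise} is a bound on the permanent of a matrix with bounded entry ratios, a regime in which McCullagh \cite{McC14} gave a determinantal approximation. The noiseless problem goes back to Stam \cite{Sta78} and Diaconis and Freedman \cite{DF80}.

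Contiguity results for block models, such as \cite{MNS15,Ban16}, compare the model with an Erd\H{o}s--R\'enyi graph and so concern weak signals. Fixed and random designs are commonly treated side by side; see for example \cite{CO17}. We do not know of an earlier result that compares them at all signal strengths for arbitrary label spaces. For Ising models, bounds on the concentration of the magnetization appear in \cite{CDKP21,Cha24}. Lemma~\ref{lem:types} below is a bound of this kind for general smooth Hamiltonians and arbitrary alphabets.

Several ingredients of the proofs have known origins. Treating one label at a time follows Gurvits's proof of the van der Waerden bound \cite{Gur08}, where real stability gives an inequality in the opposite direction at each step. Switchings are a standard tool in enumeration \cite{MW90}. The weights in ours, which remove the dependence on where a label came from, are close in spirit to the blanket and clone decompositions of \cite{BBGN19,FMT21}. Comparing channels in the less noisy order, through its $\chi^2$ characterization \cite{MP18}, is the approach of Polyanskiy and Wu \cite{PW18} to information percolation; see also \cite{AB18}. They compare with an erasure channel, and Lemma~\ref{lem:sparsify} is a variant whose output remains noisy.

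\subsection{Organization}
Section~\ref{sec:applications} gives applications, and Section~\ref{sec:failure} explains why the standard arguments do not give \eqref{eq:example}. Section~\ref{sec:switching} proves Theorem~\ref{thm:pointwise} and the reverse Alexandrov--Fenchel inequality. Section~\ref{sec:network} proves Theorems~\ref{thm:main} and~\ref{thm:neighbors}. Tightness and limitations are discussed in Section~\ref{sec:discussion}, and the remaining proofs are in Appendix~\ref{app:proofs}.

\section{Statistical applications}\label{sec:applications}

\subsection{Fixed designs and empirical Bayes for dependent data}
Call a model \emph{equivariant} if $S_n$ acts on the data in such a way that permuting the labels permutes the data. The first two families of Corollary~\ref{cor:families} are equivariant when all $f_I$ equal one symmetric function. In such a model an invariant event has the same probability under the fixed parameter $\theta$ as under $\bP_n$. Theorem~\ref{thm:main} therefore becomes a statement about a single fixed $\theta$.

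Suppose for the second part of the next lemma that $\Theta\subseteq\bR$. Let $\widehat\theta^G=\bE[\vt\mid Y]$ be the Bayes rule for the prior $G^{\otimes n}$. The empirical Bayes regret of an estimator $\widehat\theta$ is $\Reg=\bE\|\widehat\theta-\vt\|^2-\bE\|\widehat\theta^G-\vt\|^2$, with both expectations under that prior.

\begin{lemma}\label{lem:transfer}
Consider an equivariant network model of order $r$ with $\max_iD_i\le D$. With constants depending only on $r$ and $D$, every $\theta\in\Theta^n$ and every invariant event $A$ satisfy
\[
W(A\mid\theta)\le C\sqrt{\bQ_n(A)},\qquad \bQ_n(A)\le C\Big(W(A\mid\theta)+\frac1n\Big)^c.
\]
Moreover, for every equivariant estimator $\widehat\theta$ and $t>0$, with probability at least $1-Ct^{-1/2}$ under $W(\cdot\mid\theta)$,
\[
\|\widehat\theta-\theta\|\le\|\widehat\theta^G-\theta\|+\sqrt{t\cdot\Reg}.
\]
\end{lemma}

Thus a regret bound proved for i.i.d.\ parameters gives an oracle inequality in probability for arbitrary fixed parameters, at the same rate. Likewise, a test has power tending to one under one design if and only if it does under the other. The thresholds for consistent detection therefore agree, for any null hypothesis and any class of tests.

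\subsection{Amplification by shuffling for non-local mechanisms}
In amplification by shuffling \cite{EFM19,BBGN19,FMT21}, the records are randomly permuted and then passed, possibly adaptively, through randomizers that each see one record. Many computations combine records before any noise is added. Pairwise comparisons and minibatch gradients of a contrastive loss are examples.

Consider a protocol that first permutes the records and then runs for finitely many rounds. In each round it uses the past outputs to select at most $r$ positions and a randomizer, and applies the randomizer to the records in those positions. The \emph{cost} of the round is the largest log-likelihood ratio of that randomizer between two inputs.

\begin{lemma}\label{lem:privacy}
Suppose that on every run, the rounds that use any given position have total cost at most $\varepsilon$. Then the laws of the transcript on two neighboring datasets satisfy
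\[
\chi^2(\bP_n'\|\bP_n)\le\frac{e^{Cr\varepsilon}-1}{n}
\]
for an absolute constant $C$.
\end{lemma}

The total variation distance is therefore $O(n^{-1/2})$, as it is for local randomizers. Theorem~\ref{thm:neighbors} also covers outputs that depend on all records at once. For example, let $\vt_j\in[-1,1]$ and release independent bits with log-odds $\sum_jJ_{\ell j}\vt_j$, where the absolute row and column sums of $J$ are at most $L$. Then $b_{ii}\le2L$ and $b_{ij}\le\sum_\ell|J_{\ell i}J_{\ell j}|$, so the channel is $(2L+L^2)$-smooth.

\subsection{Permutation statistics and Gibbs measures}
Let $T$ be a $B$-smooth statistic, such as $\sum_{i,j}a_{ij}f(\vt_i,\vt_j)$ with $f$ bounded and $(a_{ij})$ having bounded absolute row and column sums. Theorem~\ref{thm:pointwise} and Markov's inequality give
\[
\Pr\big(T(\theta_\pi)\ge t\big)\le\exp\big(e^{C_0sB}-1\big)\cdot e^{-st}\,\bE_{G^{\otimes n}}\big[e^{sT}\big],\qquad s\ge0.
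\]
So every Chernoff bound for independent sampling with $s=O(1)$ holds for the permutation distribution, with the same exponent and a constant prefactor. The freedom to add a field $\phi$ in Theorem~\ref{thm:pointwise} also gives an anti-concentration bound.

\begin{lemma}\label{lem:types}
Let $\mu(\vt)\propto\exp(H(\vt)+\sum_i\phi(\vt_i))$ on $\Theta^n$, where $H$ is $B$-smooth and $\phi$ is arbitrary. For all nonnegative integers $(t_x)_{x\in\Theta}$ with sum $n$,
\[
\mu\big(\text{each }x\text{ appears exactly }t_x\text{ times}\big)\le\exp\big(e^{C_0B}-1\big)\cdot n!\prod_{x\in\Theta}\frac{(t_x/n)^{t_x}}{t_x!}.
\]
\end{lemma}

Apart from the constant, the right side is the largest probability that an i.i.d.\ sample can give to these counts.

\section{Failure of existing approaches}\label{sec:failure}
We return to the example \eqref{eq:example}. Nothing in this section is used in the proofs.

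\subsection{Conditioning and coupling}
The permutation prior is the i.i.d.\ prior conditioned on an event of probability $n!/n^n$, which gives only $\bP_n\le e^n\bQ_n$. Even for two balanced communities this argument loses a factor of order $\sqrt n$. A coupling of the priors must change order $n$ labels in the first case and order $\sqrt n$ in the second. For a general $f$, each change adds a constant to the Kullback--Leibler divergence between the conditional laws of the graph, so convexity does not give a bounded answer either.

\subsection{Expansion around a product measure}
The second moment method and the orthogonal expansions of \cite{HNW24} require a product reference measure. For a symmetric block model the natural choice is the Erd\H{o}s--R\'enyi graph. Above the detection threshold, however, $\bQ_n$ is asymptotically singular to it \cite{MNS15}. Norms computed under the reference measure then do not control $\chi^2(\bP_n\|\bQ_n)$.

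\subsection{Comparison with an erasure channel}
Information percolation \cite{PW18,AB18} replaces each observation by one that reveals its labels exactly with a small probability. When the number of distinct labels is bounded, this reduces the problem to noiseless sampling of a constant fraction of the labels, where the bounds of \cite{Sta78} apply. Those bounds grow with the number of labels. In our example the revealed labels contain a repetition with high probability under $\bQ_n$ and never under $\bP_n$, so the comparison gives nothing. The noise has to be kept, and the interactions with it.

\section{Upper bound via switching}\label{sec:switching}
This section proves Theorem~\ref{thm:pointwise}. Write $F=e^H$ and
\[
\rho_i(\vt;x)=\frac{F(\vt^{i\to x})}{F(\vt)},\qquad\Lambda(\vt;x)=\frac1n\sum_{i=1}^n\rho_i(\vt;x),\qquad\kappa_s=\frac1n\sum_{i=1}^n\big(e^{sB_i}-1\big).
\]
By convexity and Chebyshev's sum inequality, for $s,s'\ge0$ and $a\ge1$,
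\begin{equation}\label{eq:calculus}
a\kappa_s\le\kappa_{as},\qquad(1+\kappa_s)(1+\kappa_{s'})\le1+\kappa_{s+s'},\qquad\kappa_s(1+\kappa_{s'})\le\kappa_{s+s'}.
\end{equation}
Since $|\log\rho_i|\le B_i$, Jensen's inequality also gives
\begin{equation}\label{eq:Lambda}
(1+\kappa_1)^{-1}\le\Lambda(\vt;x)\le1+\kappa_1.
\end{equation}

Fix labels $z=(z_3,\dots,z_n)$. For $\omega\in S_n$, let $\vt(\omega;x,x')$ be the vector with $x$ in position $\omega(1)$, $x'$ in position $\omega(2)$, and $z_t$ in position $\omega(t)$ for $t\ge3$. The kernel that we study is
\[
U_z(x,x')=\bE_{\omega\sim\Unif(S_n)}\big[F(\vt(\omega;x,x'))\big].
\]

\subsection{A warm-up example}
Suppose that $F(\vt)=\prod_if_i(\vt_i)$. Start from a vector $\vt$ in which the two free labels equal a placeholder $o$ and occupy positions $p,q$. Pick two other positions $i,j$, move their labels to $p,q$, and put $x,x'$ in positions $i,j$. This multiplies $F$ by
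\[
\frac{f_p(\vt_i)}{f_p(o)}\cdot\frac{f_q(\vt_j)}{f_q(o)}\cdot\rho_i(\vt;x)\,\rho_j(\vt;x').
\]
Summing over $i$ and $j$ gives, up to diagonal terms, a function of $x$ times a function of $x'$. The two functions differ because $f_p\ne f_q$, so the Cauchy--Schwarz inequality is not yet useful.

Each final vector arises from many pairs $(p,q)$, and we may divide its weight among them as we like. We give $(p,q)$ a share proportional to the reciprocal of the first two factors. These factors then cancel, and the average over $i,j$ becomes approximately $\Lambda(\vt;x)\Lambda(\vt;x')$. The shares have to be normalized, but the normalizer is a sum of order $n^2$ comparable terms, of which the move changes only $O(n)$. The argument is local, and we will see that interactions add only a further error $O(1/n)$.

\subsection{Proof of the general case}\label{subsec:general}
The precise form of this argument is the following lemma, proved in Section~\ref{subsec:key}.

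\begin{lemma}\label{lem:key}
There is an absolute constant $C_1\ge4$ with the following property. Let $n\ge4$ and $\kappa=\kappa_{C_1}$. Fix $z\in\Theta^{n-2}$ and $o\in\Theta$, and put $\vt_\omega=\vt(\omega;o,o)$. There are weights $0\le m(\omega)\le8(1+\kappa)F(\vt_\omega)$ such that the kernel
\[
\widetilde U_z(x,x')=\bE_\omega\big[m(\omega)\,\Lambda(\vt_\omega;x)\,\Lambda(\vt_\omega;x')\big]
\]
satisfies $|U_z(x,x')-\widetilde U_z(x,x')|\le\frac\kappa n\widetilde U_z(x,x')$ for all $x,x'\in\Theta$.
\end{lemma}

From now on $\kappa=\kappa_{C_1}$ and $C_0=3C_1$. The kernel $\widetilde U_z$ is positive semidefinite, and $\frac{1+\epsilon}{1-\epsilon}\le e^{3\epsilon}$ for $0\le\epsilon\le1/2$. So when $\kappa\le n/2$ we obtain the reverse Alexandrov--Fenchel inequality
\begin{equation}\label{eq:AF}
U_z(\mu,\mu')^2\le e^{6\kappa/n}\,U_z(\mu,\mu)\,U_z(\mu',\mu')\qquad\text{for all nonnegative measures }\mu,\mu'\text{ on }\Theta.
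\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
For $k\in[n]$ define a prior $\nu_k$ as follows. Draw $K_1,\dots,K_k$ independently and uniformly from $[k]$, set $K_t=t$ for $t>k$, and order $(\theta_{K_1},\dots,\theta_{K_n})$ uniformly at random. Then $\nu_1$ is the permutation prior and $\nu_n=G^{\otimes n}$. Put $Z_k=\bE_{\nu_k}[F]$. We show that
\begin{equation}\label{eq:all-k}
\log(Z_k/Z_n)\le3\kappa\le\kappa_{C_0}\qquad\text{for all }k\in[n].
\end{equation}

If $n\le3$, the oscillation of $H$ is at most $\sum_iB_i\le3\kappa$, and \eqref{eq:all-k} follows. Next, $\nu_k$ is obtained from $\nu_n$ by conditioning each of the indices $k+1,\dots,n$ to be drawn exactly once. This event has probability at least $n!/n^n\ge e^{-n}$, so \eqref{eq:all-k} also holds if $\kappa>n/2$. We may therefore assume that $n\ge4$ and $\kappa\le n/2$.

Fix $k\ge2$. Under $\nu_k$, the count $J=|\{t:K_t=k\}|$ is binomial with parameters $k$ and $1/k$. Let $u_j=\bE_{\nu_k}[F\mid J=j]$. Then
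\begin{equation}\label{eq:ZJ}
Z_k=\bE[u_J],\qquad Z_{k-1}=u_1.
\end{equation}
Let $G_{k-1}$ be the empirical distribution of $\theta_1,\dots,\theta_{k-1}$. For $1\le j\le k-1$, let the random list $z$ consist of $j-1$ copies of $\theta_k$, of $k-j-1$ independent draws from $G_{k-1}$, and of $\theta_{k+1},\dots,\theta_n$. Then
\begin{equation}\label{eq:uj}
u_{j+1}=\bE_z[U_z(\theta_k,\theta_k)],\qquad u_j=\bE_z[U_z(\theta_k,G_{k-1})],\qquad u_{j-1}=\bE_z[U_z(G_{k-1},G_{k-1})].
\end{equation}
By \eqref{eq:AF} and the Cauchy--Schwarz inequality, $u_j^2\le e^{6\kappa/n}u_{j-1}u_{j+1}$. Hence $j\mapsto\log u_j+\frac{3\kappa}n(j-1)^2$ is convex on $\{0,\dots,k\}$. Since $\bE J=1$ and $\var(J)\le1$, two applications of Jensen's inequality give
\[
\log Z_k\ge\bE[\log u_J]\ge\log u_1-\frac{3\kappa}n=\log Z_{k-1}-\frac{3\kappa}n.
\]
Summing over $k$ proves \eqref{eq:all-k}, and $k=1$ is \eqref{eq:pointwise}. Taking $H=\log w(y\mid\cdot)$ gives \eqref{eq:domination}.

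Finally, adding $\sum_i\phi(\vt_i)$ to $H$ multiplies $U_z(x,x')$ by $e^{\phi(x)+\phi(x')}$ and by a factor depending only on $z$. So \eqref{eq:AF} remains true with the original $\kappa$, and the proof is unchanged for $n\ge4$. For $n\le3$, use in addition that $\bE_{G^{\otimes n}}[e^{\sum_i\phi(\vt_i)}]\ge e^{\sum_i\phi(\theta_i)}$.
\end{proof}

We will also need a version that tolerates a few very large $B_i$:
\begin{equation}\label{eq:truncated}
\log(Z_k/Z_n)\le\sum_{i=1}^n\xi_i,\qquad\xi_i=\min\Big\{2B_i,\ \frac{e^{C_0B_i}-1}n\Big\}.
\end{equation}
To prove it, let $T=\{i:\xi_i=2B_i\}$, and let $H'$ be obtained from $H$ by freezing the coordinates in $T$ at a fixed label. Then $|H-H'|\le\sum_{i\in T}B_i$. The row sums of $H'$ vanish on $T$ and are at most $B_i$ elsewhere. Now apply \eqref{eq:all-k} to $H'$.

\subsection{A key inequality}\label{subsec:key}
\begin{proof}[Proof of Lemma~\ref{lem:key}]
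Let $R$ be a set of $g=\lceil n/2\rceil$ positions with the smallest values of $B_i$, and let $\beta=\max_{i\in R}B_i$. At least $n/2$ positions have $B_i\ge\beta$, so for $s\ge0$,
\begin{equation}\label{eq:beta}
e^{s\beta}\le1+2\kappa_s\le1+\kappa_{2s}.
\end{equation}
Note also that $g(g-1)\ge n^2/8$. We will repeatedly use the following consequence of Definition~\ref{def:smooth}: changing coordinate $t$ of $\vt$ changes $\log\rho_u(\vt;x)$ by at most $b_{ut}=b_{tu}$. This includes the case $t=u$.

\medskip\noindent\emph{Step I: the switching.} For $\omega\in S_n$ define
\[
s_u(\omega)=\rho_u(\vt_\omega;o),\qquad N(\omega)=\sum_{u,v\in R,\ u\ne v}s_u(\omega)s_v(\omega).
\]
Every term of $N(\omega)$ lies in $[e^{-2\beta},e^{2\beta}]$.

For pairs $p\ne q$ and $i\ne j$, fix a permutation $\tau_{pq}^{ij}$ of $[n]$ that is supported on $\{p,q,i,j\}$ and sends $p$ to $i$ and $q$ to $j$. When the four indices are distinct, take $\tau_{pq}^{ij}=(p\ i)(q\ j)$. Composition with $\tau_{pq}^{ij}$ is a bijection from the permutations with $(\omega(1),\omega(2))=(p,q)$ to those with $(\omega(1),\omega(2))=(i,j)$. Given $\omega$, we write $(p,q)=(\omega(1),\omega(2))$ and $\omega_{ij}=\tau_{pq}^{ij}\circ\omega$.

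In the average over $\omega'$ that defines $U_z$, insert the factor $1=\sum_{p,q\in R,\,p\ne q}s_p(\omega')s_q(\omega')/N(\omega')$, and substitute $\omega'=\omega_{ij}$. This gives the exact identity
\[
U_z(x,x')=\bE_\omega\bigg[\one\{p,q\in R\}\sum_{i\ne j}F(\vt(\omega_{ij};x,x'))\,\frac{s_p(\omega_{ij})s_q(\omega_{ij})}{N(\omega_{ij})}\bigg].
\]
Define
\[
m(\omega)=\one\{p,q\in R\}\,\frac{n(n-1)F(\vt_\omega)}{N(\omega)}\le8e^{2\beta}F(\vt_\omega)\le8(1+\kappa_4)F(\vt_\omega).
\]
Abbreviating $\rho_i(x)=\rho_i(\vt_\omega;x)$, we can rewrite the identity as
\begin{equation}\label{eq:switch}
U_z(x,x')=\bE_\omega\bigg[\frac{m(\omega)}{n(n-1)}\sum_{i\ne j}\rho_i(x)\rho_j(x')\,e^{\eta+\zeta}\bigg],
\end{equation}
where
\[
e^\eta=\frac{F(\vt(\omega_{ij};x,x'))\,s_p(\omega_{ij})\,s_q(\omega_{ij})}{F(\vt_\omega)\,\rho_i(x)\,\rho_j(x')},\qquad e^\zeta=\frac{N(\omega)}{N(\omega_{ij})}.
\]

\medskip\noindent\emph{Step II: the error of one switch.} Let
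\[
B_*=B_p+B_q+B_i+B_j,\qquad b_*=b_{pq}+b_{pi}+b_{pj}+b_{qi}+b_{qj}+b_{ij}.
\]
The vectors $\vt(\omega_{ij};x,x')$ and $\vt_{\omega_{ij}}$ agree with $\vt_\omega$ outside $\{p,q,i,j\}$. Hence $|\eta|\le2B_*$ always.

Suppose that $p,q,i,j$ are distinct, and let $a,a'$ be the entries of $\vt_\omega$ in positions $i,j$. Then $\vt(\omega_{ij};x,x')$ has entries $a,a',x,x'$ in positions $p,q,i,j$. Changing these four coordinates one at a time shows that
\[
\Big|\log\frac{F(\vt(\omega_{ij};x,x'))}{F(\vt_\omega)}-\log\big(\rho_p(a)\rho_q(a')\rho_i(x)\rho_j(x')\big)\Big|\le b_*.
\]
Moreover $1/s_p(\omega_{ij})=\rho_p(\vt_{\omega_{ij}}^{p\to o};a)$, and the vector $\vt_{\omega_{ij}}^{p\to o}$ differs from $\vt_\omega$ only in positions $q,i,j$. Therefore $|\log(s_p(\omega_{ij})\rho_p(a))|\le b_*$, and in the same way $|\log(s_q(\omega_{ij})\rho_q(a'))|\le b_*$. So $|\eta|\le3b_*$ in this case.

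For the normalizer we have $|\zeta|\le4\beta$. Also, with $T=\{p,q,i,j\}$,
\[
|N(\omega_{ij})-N(\omega)|\le e^{2\beta}\sum_{u,v\in R,\ u\ne v}\ \sum_{t\in T}(b_{ut}+b_{vt})\le2(g-1)e^{2\beta}B_*.
\]
Both normalizers are at least $g(g-1)e^{-2\beta}$, so $|\zeta|\le4e^{4\beta}B_*/n$. Using $|e^v-1|\le|v|e^{|v|}$, we conclude that
\begin{equation}\label{eq:one-error}
\rho_i(x)\rho_j(x')\,|e^{\eta+\zeta}-1|\le4e^{8\beta}\cdot e^{3B_*}\Big(b_*+B_*\one\{|T|<4\}+\frac{B_*}n\Big).
\end{equation}

\medskip\noindent\emph{Step III: averaging the errors.} Draw $\omega$ with probability proportional to $m(\omega)$, and independently draw a uniform pair $i\ne j$. If $(p,q)$ and $(p',q')$ are two pairs in $R$, composition with $\tau_{pq}^{p'q'}$ changes each of $F(\vt_\omega)$ and $N(\omega)$ by a factor at most $e^{4\beta}$. Hence every pair $(p,q)$ has probability at most $e^{8\beta}/(g(g-1))$, and every quadruple $(p,q,i,j)$ has probability at most $16e^{8\beta}/n^4$.

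It therefore suffices to average the right side of \eqref{eq:one-error} over four independent uniform indices. We use the inequality $ve^{sv}\le e^{(s+1)v}-1$ for $s,v\ge0$. By the symmetry of $(b_{uv})$,
\[
\sum_{u,v}b_{uv}e^{3B_u+3B_v}\le\sum_uB_ue^{6B_u}\le n\kappa_7.
\]
So each of the six terms of $b_*e^{3B_*}$ has average at most $\kappa_7(1+\kappa_3)^2/n\le\kappa_{16}/n$. Next, $B_*e^{3B_*}\le e^{4B_*}-1$. By \eqref{eq:calculus} this has average at most $\kappa_{16}$, and the same is true conditionally on two given indices being equal, an event of probability $1/n$. Altogether, replacing $e^{\eta+\zeta}$ by $1$ in \eqref{eq:switch} causes an error of at most $Ce^{16\beta}\kappa_{16}\,\bE_\omega[m]/n$.

It remains to restore the diagonal terms. For a uniform index $i$,
\[
\frac1{n(n-1)}\sum_{i\ne j}\rho_i(x)\rho_j(x')=\Lambda(\vt_\omega;x)\Lambda(\vt_\omega;x')-\frac{\mathrm{Cov}_i(\rho_i(x),\rho_i(x'))}{n-1},
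\]
and the covariance is at most $\frac1n\sum_i(e^{B_i}-1)^2\le\kappa_2$ in absolute value. By \eqref{eq:Lambda}, $\bE_\omega[m]\le(1+\kappa_1)^2\widetilde U_z(x,x')$. Hence
\[
|U_z(x,x')-\widetilde U_z(x,x')|\le\frac{Ce^{16\beta}\kappa_{16}(1+\kappa_1)^2}n\,\widetilde U_z(x,x').
\]
By \eqref{eq:beta} and \eqref{eq:calculus}, the numerator is at most $\kappa_{C_1}$ for an absolute constant $C_1\ge4$.
\end{proof}

\section{Two-sided bounds via sparsification}\label{sec:network}
This section proves Theorems~\ref{thm:main} and~\ref{thm:neighbors}. We fix $C_2=48C_1$, so that $\lambda=48C_1r^2$. Unless stated otherwise, constants may now depend on $r$ and $D$. Put
\[
\delta=\overline D+\frac1n,\qquad\sigma=\sqrt{n\delta},\qquad\text{so that}\quad1\le\sigma\le C\sqrt n.
\]
Since $\chi^2(\bP_n\|\bQ_n)\le e^n$ and $\Hel^2\le2$, all claims about network models are trivial for bounded $n$. We assume that $n$ is large in terms of $r$ and $D$.

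\subsection{Reduction to sparse models}
Say that a channel $V$ \emph{dominates} a channel $W$ with the same inputs if $\chi^2(\nu W\|\nu'W)\le\chi^2(\nu V\|\nu'V)$ for all priors $\nu,\nu'$.

\begin{lemma}\label{lem:sparsify}
Every network model is dominated by a network model with the same sets $I_\ell$ whose oscillations $\Delta_\ell'$ satisfy $\bE[e^{\lambda\Delta_\ell'}-1]\le C(\lambda)\,d_\ell$ under every input.
\end{lemma}

\begin{proof}
Consider first one observation, and drop the index $\ell$. If $d\ge1/100$, keep it: we have $\bE[e^{\lambda\Delta}]\le e^\lambda+d\le(100e^\lambda+1)d$.

Suppose that $d<1/100$. Let $\calY_0=\{0<\Delta\le1\}$ and $\calY_1=\{\Delta>1\}$, and fix an input $a_0$. On $\calY_0$ define
\[
h_a(y)=\frac1{4\Delta(y)}\Big(\frac{w(y\mid a)}{w(y\mid a_0)}-1\Big)\in\Big[-\frac12,\frac12\Big].
\]
The new observation takes values in the disjoint union of $\calY_1$, $\calY_0\times\{+,-\}$ and an extra point $*$. Its density is $w(y\mid a)$ on $\calY_1$, and
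\[
v(y,\pm\mid a)=24\,\Delta(y)^2\,\big(1\pm h_a(y)\big)\,w(y\mid a_0)\qquad\text{for }y\in\calY_0.
\]
These two parts have total mass at most $49d<1/2$, and the remaining mass is placed at $*$. The new oscillation equals $\Delta$ on $\calY_1$, is at most $\log3$ on $\calY_0\times\{+,-\}$, and is at most $98d$ at $*$. Hence $\bE[e^{\lambda\Delta'}-1]\le(1+48\cdot3^\lambda+98\lambda e^\lambda)d$.

To check domination, let $\nu,\nu'$ be priors on the input, and let $h_\nu$ be the average of $h_a$ under $\nu$. The set $\calY_1$ contributes equally to the two $\chi^2$ divergences, and $\{\Delta=0\}$ contributes nothing. At $y\in\calY_0$ we have $w(y\mid\nu')\ge e^{-1}w(y\mid a_0)$, so the original integrand is at most $16e\,\Delta^2(h_\nu-h_{\nu'})^2\,w(y\mid a_0)$. The new integrand, summed over the two signs, is
\[
24\,\Delta^2(h_\nu-h_{\nu'})^2\Big(\frac1{1+h_{\nu'}}+\frac1{1-h_{\nu'}}\Big)w(y\mid a_0)\ge48\,\Delta^2(h_\nu-h_{\nu'})^2\,w(y\mid a_0).
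\]
Since $16e<48$, the new observation dominates the old one.

Finally, replace the observations one at a time. When treating $Y_\ell$, let $p,p'$ be the densities of the other observations under $\nu,\nu'$. Let $\nu_y,\nu_y'$ be the posteriors of $\vt_{I_\ell}$ given that those observations equal $y$. Then one plus the full $\chi^2$ divergence is
\[
\int\frac{p(y)^2}{p'(y)}\Big(1+\chi^2(\nu_yW_\ell\|\nu_y'W_\ell)\Big),
\]
where $W_\ell$ is the channel of $Y_\ell$. This does not decrease when $W_\ell$ is replaced.
\end{proof}

We call the dominating model the \emph{sparse model}, and work with it until stated otherwise. Let $w(y\mid\vt)$ be its density, and apply Section~\ref{sec:switching} to $H=\log w(y\mid\cdot)$. Then $B_i$, $\kappa$, $\xi_i$, $\rho_i$, $\Lambda$ and $Z_k$ are functions of $y$. In particular $Z_k$ is the density of the data under $\nu_k$, so $Z_1$ and $Z_n$ are the densities of $\bP_n$ and $\bQ_n$.

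We have $B_i\le2r\sum_{\ell:\,i\in I_\ell}\Delta_\ell'(Y_\ell)$. By independence and Lemma~\ref{lem:sparsify}, under every $\vt$ we get $\bE[e^{\lambda B_i/(2r)}]\le e^{CD_i}\le1+CD_i$. Hence
\begin{equation}\label{eq:moments}
\sum_{i=1}^n\bE\big[e^{24C_1rB_i}-1\big]\le C\sigma^2.
\end{equation}
Call random variables $X_1,\dots,X_n$ \emph{local} if each $X_i$ is a function of $(Y_\ell:i\in I_\ell)$. The variables $B_i$, $\xi_i$ and $\rho_i(\vt;x)$ are local. The next lemma collects the concentration bounds that follow from \eqref{eq:moments}. Its proof is in Appendix~\ref{app:concentration}.

\begin{lemma}\label{lem:concentration}
The following hold in the sparse model, uniformly over the true labels $\vt\in\Theta^n$.
\begin{enumerate}
\item $\|\kappa\|_8\le C\delta$, \ $\bE[(1+\kappa)^{24}]\le C$, \ and \ $\bE[\exp(4\sum_i\xi_i)]\le C$.
\item If $X_1,\dots,X_n$ are local and $|X_i|\le e^{C_1B_i}-1$, then $\sum_i(X_i-\bE X_i)=\Sigma'+\Sigma''$, where
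\[
\|\Sigma'\|_t\le C\big(\sqrt t\,\sigma+t\sqrt\sigma\big)\quad\text{for all }t\ge1,\qquad\|\Sigma''\|_8\le C\sqrt\sigma.
\]
\item There is a constant $K$ such that $\calE=\{y:\kappa\le K\}$ has probability at least $1-C\delta/n$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} via one-step bounds}
Theorem~\ref{thm:pointwise} used only a lower bound on $Z_k/Z_{k-1}$. Lemma~\ref{lem:key} gives a two-sided estimate as well. For $2\le k\le n$ define
\[
\Sigma_k(\vt,y)=\sum_{i=1}^n\big(\rho_i(\vt;\theta_k)-\rho_i(\vt;G_{k-1})\big),\qquad\Xi_k(\vt,y)=\frac{\Sigma_k(\vt,y)^2}n+4\kappa.
\]

\begin{lemma}\label{lem:step}
For every $y$ and $2\le k\le n$,
\[
|Z_k(y)-Z_{k-1}(y)|\le\frac{32(1+\kappa)^3}n\,\bE_{\vt\sim\nu_k}\big[w(y\mid\vt)\,\Xi_k(\vt,y)\big].
\]
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{subsec:general}, and write $u_j''=u_{j+1}-2u_j+u_{j-1}$. The discrete Taylor formula reads $u_J=u_1+(J-1)(u_1-u_0)+\sum_{j=1}^{k-1}(J-j)_+u_j''$. Since $\bE J=1$, equation \eqref{eq:ZJ} gives
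\[
Z_k-Z_{k-1}=\sum_{j=1}^{k-1}\bE[(J-j)_+]\,u_j''.
\]
For $j\ge1$ we have $\Pr(J=j+1)\le\frac12\Pr(J=j)$. It follows that $\bE[(J-j)_+]\le4\Pr(J=j+1)$.

Apply Lemma~\ref{lem:key} with $o=\theta_k$ to the three terms in \eqref{eq:uj}. The kernels $\widetilde U_z$ combine into a square, and by \eqref{eq:Lambda},
\[
|u_j''|\le\bE_z\bE_\omega\Big[m(\omega)\Big(\big(\Lambda(\vt_\omega;\theta_k)-\Lambda(\vt_\omega;G_{k-1})\big)^2+\frac{4\kappa(1+\kappa)^2}n\Big)\Big].
\]
With this choice of $o$, the vector $\vt_\omega$ has law $\nu_k(\cdot\mid J=j+1)$. The bound on $m$ therefore gives
\[
|u_j''|\le\frac{8(1+\kappa)^3}n\,\bE_{\nu_k}\big[w(y\mid\vt)\,\Xi_k\mid J=j+1\big].
\]
Summing over $j$ proves the lemma.
\end{proof}

When the true labels are $\vt$, each $\rho_i(\vt;x)$ is a likelihood ratio and has mean one. So $\Sigma_k$ is a sum of centered local variables, the $i$th of which is at most $e^{2B_i}-1$ in absolute value. By Lemma~\ref{lem:concentration}, $\|\Sigma_k\|_8\le C\sigma$, and hence $\|\Xi_k\|_4\le C\delta$.

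\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
By Lemma~\ref{lem:sparsify} it suffices to treat the sparse model. Lemma~\ref{lem:step} and the Cauchy--Schwarz inequality give
\[
\frac{(Z_k-Z_{k-1})^2}{Z_n}\le\frac{C(1+\kappa)^6}{n^2}\cdot\frac{Z_k}{Z_n}\cdot\bE_{\vt\sim\nu_k}\big[w(y\mid\vt)\,\Xi_k^2\big].
\]
Integrate over $y$ and use \eqref{eq:truncated}, H\"older's inequality and Lemma~\ref{lem:concentration}:
\[
\int\frac{(Z_k-Z_{k-1})^2}{Z_n}\le\frac C{n^2}\max_\vt\Big(\big\|(1+\kappa)^6\big\|_4\,\big\|e^{\sum_i\xi_i}\big\|_4\,\|\Xi_k\|_4^2\Big)\le\frac{C\delta^2}{n^2}.
\]
The triangle inequality in $L^2(1/Z_n)$, applied to the $n-1$ steps, gives $\chi^2(\bP_n\|\bQ_n)\le C\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
We begin with the sparse model. Fix an event $A$, and let $\alpha_k=\int_{A\cap\calE}Z_k$. Let $\bE_k$ denote expectation over $\vt\sim\nu_k$ and $Y\sim w(\cdot\mid\vt)$. Since $\kappa\le K$ on $\calE$, Lemma~\ref{lem:step} gives
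\[
|\alpha_k-\alpha_{k-1}|\le\frac Cn\,\bE_k\Big[\one_{A\cap\calE}\Big(1+\frac{\Sigma_k^2}n\Big)\Big].
\]
Decompose $\Sigma_k=\Sigma'+\Sigma''$ as in Lemma~\ref{lem:concentration}, and recall that $\sigma\le C\sqrt n$. For $t\ge1$, H\"older's inequality yields
\[
\bE_k\big[\one_{A\cap\calE}\,\Sigma_k^2\big]\le2\alpha_k^{1-1/t}\|\Sigma'\|_{2t}^2+2\|\Sigma''\|_2^2\le C\alpha_k^{1-1/t}\big(tn+t^2\sqrt n\big)+C\sqrt n.
\]
If $\alpha_k>0$, choose $t=\log(e/\alpha_k)$, so that $\alpha_k^{-1/t}\le e$ and $\alpha_kt^2\le C$. We obtain
\begin{equation}\label{eq:osgood}
|\alpha_k-\alpha_{k-1}|\le\frac Cn\Big(\alpha_k\log\frac e{\alpha_k}+\frac1{\sqrt n}\Big),
\end{equation}
which is also true when $\alpha_k=0$.

Put $\gamma_k=(\alpha_k+n^{-1/2})/2$ and $L_k=\log(e/\gamma_k)$, so that $1\le L_k\le\log(2e\sqrt n)$. The function $v\log(e/v)$ is increasing on $[0,1]$, so \eqref{eq:osgood} gives $\gamma_{k-1}\ge\gamma_k(1-CL_k/n)$. For large $n$ we have $CL_k/n\le1/2$, and therefore $L_{k-1}\le(1+2C/n)L_k$. Iterating gives $L_1\le e^{2C}L_n$, and so $\gamma_n\le e\gamma_1^{c}$ with $c=e^{-2C}$. Now $\alpha_1\le\bP_n(A)$ and $\bQ_n(A)\le\alpha_n+C/n$. After adjusting the constants, this proves part 2 for the sparse model.

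We now return to the original model. For $\epsilon>0$ and densities $p,q$ of measures $P,Q$, define
\[
\Phi_\epsilon(P,Q)=\int\frac{\epsilon q^2}{\epsilon q+p}=\frac\epsilon{1+\epsilon}\bigg(1+\chi^2\Big(Q\,\Big\|\,\frac{\epsilon Q+P}{1+\epsilon}\Big)\bigg).
\]
By Lemma~\ref{lem:sparsify}, $\Phi_\epsilon(\bP_n,\bQ_n)$ is at most its value in the sparse model. In that model, split the integral according to whether $p\le\sqrt\epsilon\,q$, and apply the bound just proved to the event $\{p\le\sqrt\epsilon\,q\}$. This gives
\[
\Phi_\epsilon(\bP_n,\bQ_n)\le C\big(\sqrt\epsilon+1/n\big)^c+\sqrt\epsilon.
\]
For an event $A$ in the original model, take $\epsilon=\bP_n(A)+1/n$. By the Cauchy--Schwarz inequality,
\[
\bQ_n(A)^2\le\frac{\Phi_\epsilon(\bP_n,\bQ_n)}\epsilon\big(\epsilon\bQ_n(A)+\bP_n(A)\big)\le2\Phi_\epsilon(\bP_n,\bQ_n)\le C\epsilon^{c/2}.
\]
This proves part 2. Part 1 gives $\bP_n(A)\le C\sqrt{\bQ_n(A)}$, so mutual contiguity follows.
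\end{proof}

\subsection{Proof of Theorem~\ref{thm:neighbors}}
Suppose that $\theta$ and $\theta'$ differ in the first entry, and take $z=(\theta_3,\dots,\theta_n)$. For any channel with positive densities, $\bP_n$ and $\bP_n'$ have densities $p=U_z(\theta_1,\theta_2)$ and $p'=U_z(\theta_1',\theta_2)$. Let
\[
\Gamma(\vt,y)=|\Lambda(\vt;\theta_1)-\Lambda(\vt;\theta_1')|+\frac{2\kappa}n.
\]
For $n\ge4$, Lemma~\ref{lem:key} and \eqref{eq:Lambda} give $|p-p'|\le(1+\kappa)^2\bE_\omega[m\Gamma]$, with $\Gamma$ evaluated at $\vt_\omega$. If $\kappa\le n/2$, they also give $p\ge\bE_\omega[m]/(2(1+\kappa)^2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:neighbor}
\frac{(p-p')^2}p\le16(1+\kappa)^7\,\bE_\omega\big[w(y\mid\vt_\omega)\,\Gamma(\vt_\omega,y)^2\big]\qquad\text{whenever }\kappa\le n/2.
\end{equation}

\emph{Smooth channels.} Here $\kappa\le e^{C_1B}-1$ for every $y$. We always have $p'\le e^Bp$, and so $\chi^2(\bP_n'\|\bP_n)\le e^B-1$. This proves the claim when $n<4e^{C_1B}$. Otherwise \eqref{eq:neighbor} holds for all $y$. Let the true labels be $\vt$. For $i\ne j$, the product $\rho_i(\vt;x)\rho_j(\vt;x)$ is at most $e^{b_{ij}}$ times the likelihood ratio for changing both coordinates to $x$. That ratio has mean one and is at most $e^{2B}$, so $\bE[\rho_i\rho_j]-1\le e^{2B}\bE[e^{b_{ij}}-1]$. Also $\bE[\rho_i^2]-1\le e^B-1$. Since $\sum_j(e^{b_{ij}}-1)\le e^B-1$, we get
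\[
\var\big(\Lambda(\vt;x)\big)\le\frac{2e^{2B}(e^B-1)}n.
\]
As $\bE[\Lambda(\vt;x)]=1$ for every $x$, integrating \eqref{eq:neighbor} gives the bound $(e^{CB}-1)/n$.

\emph{Network models.} We have
\[
\Hel^2(\bP_n,\bP_n')\le\int\frac{(p-p')^2}{p+p'}=2\chi^2\Big(\bP_n\,\Big\|\,\frac{\bP_n+\bP_n'}2\Big),
\]
so by Lemma~\ref{lem:sparsify} it suffices to bound this integral in the sparse model. The complement of $\calE$ contributes at most $\bP_n(\calE^c)+\bP_n'(\calE^c)\le C\delta/n$. On $\calE$ we apply \eqref{eq:neighbor}. By Lemma~\ref{lem:concentration}, $\bE[\Gamma^2]\le C(\sigma^2+\delta^2)/n^2\le C\delta/n$ under every $\vt$. This completes the proof.\qed

\section{Discussion}\label{sec:discussion}

\subsection{Tightness of the bounds}
\emph{The row sums must be bounded.} Let $n$ be even, let $\theta$ have $n/2$ zeros and $n/2$ ones, and write $V=\sum_i\vt_i$. For $1\le s\le n$ take $H=-s\log\cosh((V-n/2)/s)$. Then $b_{ii}\le1$ and $b_{ij}\le1/s$. The permutation average of $e^H$ equals one. The i.i.d.\ average is $O(\sqrt{s/n})$, because $V$ takes each value with probability $O(n^{-1/2})$ and $\sum_{t\in\mathbb Z}\cosh(t/s)^{-s}=O(\sqrt s)$. So the ratio in \eqref{eq:pointwise} diverges whenever $n/s\to\infty$. The choice $s=\sqrt n$ shows that the row sums in Theorem~\ref{thm:pointwise} cannot be replaced by Euclidean norms of rows. The gain in Theorem~\ref{thm:main} comes from the randomness of the data.

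\emph{The double exponential in $B$ is necessary.} Take the product channel with $P_a=\frac12\delta_a+\frac12\Unif([q])$ for $a\in[q]$, which is $B$-smooth with $B=\log(q+1)$. Its channel overlap matrix has the eigenvalue $1/4$ with multiplicity $q-1$. The lower bound of Liang and Han \cite{LH25} says that the supremum of $1+\chi^2(\bP_n\|\bQ_n)$ over $n$ and $\theta$ is at least $\prod_{i\ge2}(1-\lambda_i^2)^{-1/2}$, where the $\lambda_i$ are the non-leading eigenvalues. Here this is $(16/15)^{(q-1)/2}$. So the constant in \eqref{eq:domination} must be at least $\exp(c(e^B-2))$.

\emph{Bounded influence is the right condition.} With the same $\theta$ of zeros and ones, let $Y_{ij}=L_nn^{-1/2}\vt_i\vt_j+Z_{ij}$ for $i<j$. If $L_n=O(1)$, Corollary~\ref{cor:families} gives mutual contiguity. On the other hand, $\sum_{i<j}Y_{ij}$ equals $L_nn^{-1/2}\binom V2$ plus Gaussian noise of order $n$. Its fluctuations are of order $n$ under $\bP_n$ and of order $L_nn$ under $\bQ_n$. If $L_n\to\infty$, the two laws are therefore asymptotically singular.

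\emph{The quadratic rate is attained.} For the Gaussian sequence model with means $\pm\mu$ and $\mu\le1$, we have $\overline D\asymp\mu^2$. In the worst case over $n$ and $\theta$, the divergence is of order $\mu^4$, and the lower bound holds along $n\to\infty$ \cite{HNW24}.

\subsection{Limitations}
Our results do not replace those of \cite{HNW24,LH25,HNW26} for product channels. Those papers have weaker hypotheses and a much better dependence on the signal strength, and we have not tried to optimize $C(r,D)$. Definition~\ref{def:network} also excludes hard constraints, such as a graphon that vanishes on part of its domain. It would be interesting to replace the influences by analogues of the $\chi^2$ capacity and Hellinger diameter of \cite{HNW24}. Finally, Theorem~\ref{thm:main} needs bounded order and Theorem~\ref{thm:pointwise} needs summable interactions, so generalized linear models with dense designs are covered by neither. Lemma~\ref{lem:step} mainly uses the behavior of the likelihood near the true labels, which may make it a useful starting point for such models.

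\appendix
\section{Deferred proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:concentration}}\label{app:concentration}
The observations are independent, and each enters at most $r$ of the local variables. Finner's generalization of H\"older's inequality \cite{Fin92} therefore gives
\begin{equation}\label{eq:finner}
\bE\Big[\prod_iX_i\Big]\le\prod_i\bE[X_i^r]^{1/r}\qquad\text{for all nonnegative local }X_1,\dots,X_n.
\end{equation}
We first deduce, by a device from \cite{Lat97}, that nonnegative local variables satisfy
\begin{equation}\label{eq:rosenthal}
\Big\|\sum_iX_i\Big\|_8\le Cv,\qquad v:=\sum_i\bE[X_i]+\Big(\sum_i\bE[X_i^{8r}]\Big)^{1/(8r)}.
\end{equation}
Indeed, $(1+x)^{8r}\le1+2^{8r}(x+x^{8r})$ for $x\ge0$. So for $v>0$, \eqref{eq:finner} gives
\[
\bE\Big[\Big(1+\sum_i\frac{X_i}v\Big)^8\Big]\le\bE\Big[\prod_i\Big(1+\frac{X_i}v\Big)^8\Big]\le\exp\bigg(\frac{2^{8r}}r\sum_i\Big(\frac{\bE[X_i]}v+\frac{\bE[X_i^{8r}]}{v^{8r}}\Big)\bigg)\le C.
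\]
Next, if $|X_i|\le e^{C_1B_i}-1$, then $|X_i|^t\le e^{tC_1B_i}-1$ for $t\ge1$. By \eqref{eq:moments},
\begin{equation}\label{eq:Xmoments}
\sum_i\bE|X_i|^t\le C\sigma^2\qquad\text{for }1\le t\le8r.
\end{equation}

\emph{Part 1.} Apply \eqref{eq:rosenthal} and \eqref{eq:Xmoments} to $X_i=e^{C_1B_i}-1$. Since $\sigma\ge1$, this gives $\|\kappa\|_8\le C\sigma^2/n=C\delta$. By \eqref{eq:calculus}, $(1+\kappa)^{24}\le1+\kappa_{24C_1}$, whose mean is bounded by \eqref{eq:moments}. For the last bound, the definition of $\xi_i$ gives
\[
e^{4r\xi_i}-1\le4r\xi_ie^{4r\xi_i}\le\frac{4r}n\big(e^{(C_0+8r)B_i}-1\big).
\]
As $C_0+8r\le24C_1r$, \eqref{eq:finner} and \eqref{eq:moments} yield $\bE[\exp(4\sum_i\xi_i)]\le e^{C\delta}\le C$.

\emph{Part 2.} Let $X_i'=X_i\one\{|X_i|\le\sqrt\sigma\}$ and $X_i''=X_i-X_i'$, and let $\Sigma',\Sigma''$ be the corresponding centered sums. We have $e^x\le1+x+x^2$ for $|x|\le1$. So for $|u|\le1/(2r\sqrt\sigma)$, \eqref{eq:finner} gives
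\[
\log\bE\big[e^{u\Sigma'}\big]\le ru^2\sum_i\bE[X_i^2]\le Cu^2\sigma^2.
\]
By Chernoff's bound, $\Pr(|\Sigma'|>C(\sqrt x\,\sigma+x\sqrt\sigma))\le2e^{-x}$ for all $x>0$. Integrating this tail gives the claimed moments. For the other sum, \eqref{eq:Xmoments} gives
\[
\sum_i\bE|X_i''|\le\sigma^{-3/2}\sum_i\bE[X_i^4]\le C\sqrt\sigma,\qquad\Big(\sum_i\bE|X_i''|^{8r}\Big)^{1/(8r)}\le C\sqrt\sigma.
\]
Now \eqref{eq:rosenthal}, applied to $|X_i''|$, shows that $\|\Sigma''\|_8\le C\sqrt\sigma$.

\emph{Part 3.} By part 1 we can choose a constant $K$ with $\bE[\kappa]\le K-1$ under every $\vt$. By part 2, $\var(\kappa)\le C\sigma^2/n^2=C\delta/n$. Chebyshev's inequality completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:families}}
It suffices to bound the influences. In the first two models each vertex lies in at most $n^{r-1}$ subsets.

In the first model both oscillations are at most $\log L$. Moreover $\Delta(1)\le(p_+-p_-)/p_-$ and $\Delta(0)\le L(p_+-p_-)$. Hence
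\[
d_I\le L^\lambda\Big(\frac{p_+}{p_-^2}+L^2\Big)(p_+-p_-)^2\le\frac{2L^{\lambda+2}(p_+-p_-)^2}{p_-}\le\frac{2L^{\lambda+3}}{n^{r-1}}.
\]
In the second model the means lie in $[-s,s]$, where $s=Ln^{-(r-1)/2}\le L$. Then $\Delta(Y_I)\le2s|Z_I|+3s^2$, and so $d_I\le C(r,L)s^2$. In the third model, $D_i\le L^{\lambda+1}\log^2L$.\qed

\subsection{Proof of Corollary~\ref{cor:definetti}}
Conditionally on the multiset of labels, an exchangeable prior is a permutation prior. Averaging \eqref{eq:domination} over the multiset proves the first claim. For the second, $D_i=0$ for all but $k$ vertices, so $\overline D+1/n\le(D+1)k/n$. The claim follows from Theorem~\ref{thm:main} and the joint convexity of the $\chi^2$ divergence.\qed

\subsection{Proof of Lemma~\ref{lem:transfer}}
For invariant $A$ we have $W(A\mid\theta)=\bP_n(A)$. The first two bounds thus follow from Theorem~\ref{thm:main} and the inequality $\bP_n(A)^2\le(1+\chi^2(\bP_n\|\bQ_n))\,\bQ_n(A)$.

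By the orthogonality property of conditional expectation, $\Reg=\bE_{\bQ_n}\|\widehat\theta-\widehat\theta^G\|^2$. Both estimators are equivariant, so the event $A=\{\|\widehat\theta-\widehat\theta^G\|^2>t\cdot\Reg\}$ is invariant. Markov's inequality gives $\bQ_n(A)\le1/t$, and hence $W(A\mid\theta)\le Ct^{-1/2}$. Outside $A$ the claim is the triangle inequality.\qed

\subsection{Proof of Lemma~\ref{lem:privacy}}
Fix a transcript, including any random choices made by the protocol. Its log-likelihood, as a function of the permuted records, is a constant plus one term for each round. Each term depends on at most $r$ positions, and its oscillation is at most the cost of the round. Hence $B_i\le2r\varepsilon$ for all $i$, and Theorem~\ref{thm:neighbors} applies.\qed

\subsection{Proof of Lemma~\ref{lem:types}}
Let $\theta$ have the given counts, and restrict $H$ to the labels with $t_x>0$. This does not increase the row sums. Write $H_\phi(\vt)=H(\vt)+\sum_i\phi(\vt_i)$. Theorem~\ref{thm:pointwise}, with the field $\phi(x)-\log(t_x/n)$, gives
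\[
\bE_\pi\big[e^{H_\phi(\theta_\pi)}\big]\prod_x(t_x/n)^{-t_x}\le\exp\big(e^{C_0B}-1\big)\sum_{\vt\in\Theta^n}e^{H_\phi(\vt)}.
\]
The probability in question equals $\frac{n!}{\prod_xt_x!}\,\bE_\pi[e^{H_\phi(\theta_\pi)}]$ divided by the sum on the right.\qed

\begin{thebibliography}{BBGN19}
\bibitem[AB18]{AB18} E. Abbe and E. Boix. An information-percolation bound for spin synchronization on general graphs. arXiv:1806.03227, 2018.
\bibitem[Ban16]{Ban16} D. Banerjee. Contiguity and non-reconstruction results for planted partition models: the dense case. arXiv:1609.02854, 2016.
\bibitem[BBGN19]{BBGN19} B. Balle, J. Bell, A. Gasc\'on and K. Nissim. The privacy blanket of the shuffle model. In \emph{CRYPTO}, 2019.
\bibitem[CDKP21]{CDKP21} C. Carlson, E. Davies, A. Kolla and W. Perkins. Computational thresholds for the fixed-magnetization Ising model. arXiv:2111.03033, 2021.
\bibitem[Cha24]{Cha24} Y. Chang. Littlewood--Offord problems for Ising models. arXiv:2408.05720, 2024.
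\bibitem[CKR09]{CKR09} M. Christandl, R. K\"onig and R. Renner. Postselection technique for quantum channels with applications to quantum cryptography. \emph{Phys. Rev. Lett.}, 102:020504, 2009.
\bibitem[CO17]{CO17} I. Castillo and P. Orbanz. Uniform estimation in stochastic block models is slow. arXiv:1703.03412, 2017.
\bibitem[DF80]{DF80} P. Diaconis and D. Freedman. Finite exchangeable sequences. \emph{Ann. Probab.}, 8:745--764, 1980.
\bibitem[Din22]{Din22} Y. Ding. PhD thesis, New York University, 2022.
\bibitem[EFM+19]{EFM19} \'U. Erlingsson, V. Feldman, I. Mironov, A. Raghunathan, K. Talwar and A. Thakurta. Amplification by shuffling: from local to central differential privacy via anonymity. In \emph{SODA}, 2019.
\bibitem[Ego81]{Ego81} G. P. Egorychev. The solution of van der Waerden's problem for permanents. \emph{Adv. Math.}, 42:299--305, 1981.
\bibitem[Fin92]{Fin92} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20:1893--1901, 1992.
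\bibitem[FMT21]{FMT21} V. Feldman, A. McMillan and K. Talwar. Hiding among the clones: a simple and nearly optimal analysis of privacy amplification by shuffling. In \emph{FOCS}, 2021.
\bibitem[Gur08]{Gur08} L. Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all. \emph{Electron. J. Combin.}, 15:R66, 2008.
\bibitem[HNW24]{HNW24} Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.
\bibitem[HNW26]{HNW26} Y. Han and J. Niles-Weed. Elementary symmetric polynomial inequalities for centered vectors and matrices. arXiv:2607.23836, 2026.
\bibitem[Hoe63]{Hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.
\bibitem[Lat97]{Lat97} R. Lata{\l}a. Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.}, 25:1502--1513, 1997.
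\bibitem[LH25]{LH25} Y. Liang and Y. Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584, 2025.
\bibitem[McC14]{McC14} P. McCullagh. An asymptotic approximation for the permanent of a doubly stochastic matrix. \emph{J. Stat. Comput. Simul.}, 84:404--414, 2014.
\bibitem[MNS15]{MNS15} E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields}, 162:431--461, 2015.
\bibitem[MP18]{MP18} A. Makur and Y. Polyanskiy. Comparison of channels: criteria for domination by a symmetric channel. \emph{IEEE Trans. Inform. Theory}, 64:5704--5725, 2018.
\bibitem[MW90]{MW90} B. D. McKay and N. C. Wormald. Uniform generation of random regular graphs of moderate degree. \emph{J. Algorithms}, 11:52--67, 1990.
\bibitem[PW18]{PW18} Y. Polyanskiy and Y. Wu. Application of information-percolation method to reconstruction problems on graphs. arXiv:1806.04195, 2018.
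\bibitem[Sta78]{Sta78} A. J. Stam. Distance between sampling with and without replacement. \emph{Statist. Neerlandica}, 32:81--91, 1978.
\bibitem[TP23]{TP23} J. Tang and Y. Polyanskiy. Capacity of noisy permutation channels. \emph{IEEE Trans. Inform. Theory}, 69:4145--4162, 2023.
\end{thebibliography}

\end{document}
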